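# Sharp Quantum Inequalities and the Operational Energy Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract**

Helfer argued heuristically that a device which detects a local negative energy must carry enough positive energy to outweigh it. I prove a precise form of this, and of the corresponding dominant energy condition, for isolated devices of any construction. A device which detects an energy $-\Delta E$ with statistical contrast $\delta$ has mean energy greater than $1400\,\delta^2\Delta E$. The proof rests on new quantum inequalities in four dimensions. The Fewster–Eveson constant $1/(16\pi^2)$ is lowered to $11/(270\pi^2)$, which is shown to be best possible, and the optimal constant in the Ford–Roman inequality is found exactly.

PACS 03.65.Ta, 03.70.+k

Key words: Negative energy density, quantum inequalities, operational energy conditions

---

*Introduction.* The energy density of a quantum field can be negative [1], and Ford saw that thermodynamics requires limits on how negative it can be and for how long [2]. For a Klein–Gordon field in Minkowski space, with expected energy density $\rho(t)$ along an inertial world-line, Ford and Roman [3] proved

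$$\int \rho(t)\,b_{t_0}(t)\,dt\ \ge\ -\frac{k}{t_0^4},\qquad b_{t_0}(t)=\frac{t_0}{\pi(t^2+t_0^2)}. \tag{1}$$

Here $k$ will denote the least constant valid for all masses. Their result is $16\pi^2k\le 3/2$.

Helfer [4,5] combined (1) with the Salecker–Wigner estimate for the mass of a clock [6]. He proposed that the energy of a detector, added to the energy it detects, is never negative, and that the same holds for other components of the four-momentum. He stressed that this was not a proof: the clock estimate is one of orders of magnitude, and only one sampling function was treated. Particular detectors have since been analyzed [5,7,8], but I know of no proof for a general device.

The inequality itself has been improved. Fewster and Eveson [9] showed that, for a general sampling function $b=g^2$,

$$\int\rho\, g^2\,dt\ \ge\ -\frac1{16\pi^2}\int g''^2\,dt, \tag{2}$$

which gives $16\pi^2k\le 27/128\approx0.211$. Fewster [10] extended this to curved space-times and asked whether the argument could be tuned to give sharper bounds. Optimal bounds are known in two dimensions [11,12], but in four dimensions (2) has remained the standard mass-independent bound (see, for example, [13]).

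We shall show that for every $g\ge0$ with $g,g',g''$ square-integrable,

$$\int\rho\, g^2\,dt\ \ge\ -\frac{11}{270\pi^2}\int g''^2\,dt, \tag{3}$$

and that *no smaller constant will do*. Note that $g$ is here the non-negative root $\sqrt b$; I make no claim for roots which change sign. We shall also obtain an exact formula for $k$, together with the estimates

$$0.044<16\pi^2k<0.061. \tag{4}$$

We then replace the clock estimate by an exact inequality and prove the operational weak and dominant energy conditions. They require one qualification, which we shall see is necessary: the device must respond to the negative energy with a contrast that is not too small.

We set $\hbar=c=1$ and use the signature $(+,-,-,-)$. The field is minimally coupled, with mass $m\ge0$. A state is a density matrix on Fock space in which all moments of the energy and particle number are finite, so that normal-ordered two-point functions are smooth and bounded.

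*The Quantum Inequalities.* It costs nothing to treat energy and momentum together. Let $n^a$ be the observer's four-velocity, and let $u^a$ be future-pointing, timelike or null, with $n\cdot u=1$. Choose axes so that $u^a=(1,\beta,0,0)$, with $0\le\beta\le1$. Then

$$\widehat T_{ab}n^au^b=\tfrac12:\!\big[(\partial_0\phi+\beta\partial_1\phi)^2+(1-\beta^2)(\partial_1\phi)^2+(\partial_2\phi)^2+(\partial_3\phi)^2+m^2\phi^2\big]\!:\ =\sum_j:\!X_j^2\!: \tag{5}$$

with Hermitian fields $X_j$. Each $X_j$ is obtained from $\phi$ by multiplying the mode $e^{-ip\cdot x}$ by a factor $c_j(p)$, and

$$\sum_j|c_j(p)|^2=(p\cdot n)(p\cdot u). \tag{6}$$

From now on $\rho$ is the expectation of (5). The energy density is the case $u=n$.

On the world-line put $W(t,t')=\sum_j\langle:\!X_j(t)X_j(t')\!:\rangle$. This kernel is real and symmetric, with $W(t,t)=\rho(t)$. Adding the vacuum two-point function to it gives a kernel of positive type. By (6), the vacuum term has spectral density $\omega^2\sqrt{\omega^2-m^2}/4\pi^2$ on $\omega>m$, which is at most $\omega^3/4\pi^2$. Hence, as quadratic forms,

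$$W+K\ge0,\qquad K(t,t')=\frac1{4\pi^2}\int_0^\infty\omega^3e^{-i\omega(t-t')}d\omega=\frac{3}{2\pi^2(t-t'-i0)^4}. \tag{7}$$

We now follow Fewster's argument [10], but split frequencies with respect to an arbitrary time coordinate, as Flanagan did in two dimensions [11]. Let $g$ be real, smooth and compactly supported. Let $\psi$ be smooth and positive, and define $v(t)$ by $dv/dt=\psi^{-2}$. Put $h_\alpha=(g/\psi)e^{i\alpha v}$. Fourier inversion in $v$, the symmetry of $W$, and (7) give

$$\int\rho g^2dt=\frac1\pi\int_0^\infty\langle h_\alpha,Wh_\alpha\rangle\, d\alpha\ \ge\ -Q,$$

$$Q=\frac1{4\pi^3}\int_0^\infty\!\!\int_0^\infty\omega^3\Big|\int\frac g\psi\, e^{i(\omega t+\alpha v)}dt\Big|^2d\alpha\,d\omega. \tag{8}$$

The phase has no stationary point, so $Q$ is finite.

As in the treatment of stationary world-lines in [14], $Q$ can be read off from a short-distance expansion. Write $t=T+s/2$ and $t'=T-s/2$, and set

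$$Z=\psi(t)\psi(t')\,[v(t)-v(t')],\qquad \Phi(T,s)=g(t)g(t')\,s/Z .$$

The function $\Phi$ is smooth, compactly supported and even in $s$. Insert a factor $e^{-\epsilon\omega}$ in (8). The $\omega$-integral is then $6(s-i\epsilon)^{-4}$. The $\alpha$-integral is $-i\,[v(t)-v(t')-i0]^{-1}$, and $(rs-i0)^{-1}=r^{-1}(s-i0)^{-1}$ for smooth positive $r$. Letting $\epsilon\to0$, we find

$$Q=\frac{3}{2\pi^3i}\iint\frac{\Phi(T,s)}{(s-i0)^5}\,ds\,dT=\frac1{16\pi^2}\int\partial_s^4\Phi(T,0)\,dT, \tag{9}$$

because the even part of $(s-i0)^{-5}$ is $i\pi\delta^{(4)}(s)/24$.

Let $V=\psi''/\psi$. As a function of $t$, the quantity $Z$ solves $Z''=VZ$, with $Z=0$ and $Z'=1$ at $t=t'$. Thus $Z(t,t')=s+\int_{t'}^t(t-x)V(x)Z(x,t')\,dx$. Iterating twice, and evaluating coefficients at $T$,

$$\frac Zs=1+\frac V6s^2+\Big(\frac{V''}{240}+\frac{V^2}{120}\Big)s^4+\cdots,\qquad \frac sZ=1-\frac V6s^2+\Big(\frac{7V^2}{360}-\frac{V''}{240}\Big)s^4+\cdots .$$

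Also

$$g(t)g(t')=g^2+\frac{gg''-g'^2}{4}s^2+\frac{gg''''-4g'g'''+3g''^2}{192}s^4+\cdots .$$

Multiplying these series and integrating by parts in (9), we obtain a quantum inequality for every choice of $\psi$:

$$\int\rho g^2dt\ \ge\ -\frac1{16\pi^2}\int\Big[g''^2-\frac25V\,(3gg''-2g'^2)+\frac7{15}V^2g^2\Big]dt. \tag{10}$$

The choice $\psi=1$ is (2).

Now suppose $g\ge0$ and take $\psi=(g+\epsilon)^\gamma$, so that

$$V=\frac{\gamma g''}{g+\epsilon}+\frac{\gamma(\gamma-1)g'^2}{(g+\epsilon)^2}.$$

Taylor's theorem and $g\ge0$ imply $g'^2\le2g\sup|g''|$. The integrand of (10) is therefore bounded uniformly in $\epsilon$. On the zero set of $g$ we have $g'=0$, and $g''=0$ almost everywhere. So we may let $\epsilon\to0$ and integrate only over the set where $g>0$. An integration by parts, done before the limit, gives $\int g''g'^2/g=\frac13\int g'^4/g^2$. The result is

$$16\pi^2\int\rho g^2dt\ \ge\ -\Big(1-\frac{6\gamma}5+\frac{7\gamma^2}{15}\Big)\int g''^2dt-\frac{\gamma(3\gamma-1)(7\gamma^2-7\gamma+6)}{45}\int\frac{g'^4}{g^2}\,dt. \tag{11}$$

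At $\gamma=1/3$ the last term vanishes and the first coefficient is $88/135$. This is (3). Since $\rho$ is bounded, the inequality extends by cutting off and mollifying to all $g\ge0$ in the Sobolev space $H^2$. (For smooth compactly supported $g$, the proof applies to any Hadamard state.)

For the Lorentzian, take $t_0=1$, $g=\sqrt{b_1}$ and $\psi=g^\gamma$. Then $V$ is bounded. With this $V$ fixed, both sides of (10) are continuous on $H^2$, so (10) and hence (11) hold for this $g$. Here $\int g''^2=27/128$ and $\int g'^4/g^2=3/128$. The choice $\gamma=1$ gives

$$k\le\frac1{256\pi^2}, \tag{12}$$

and $\gamma=9/8$ gives $16\pi^2k<0.0605$, the upper bound in (4).

*The Best Constants.* To show that (3) is sharp we need a formula for the true infimum. For real, continuous, square-integrable $g\not\equiv0$, let

$$F[g]=-\inf\int\rho g^2dt,$$

the infimum being over states of the massless field. Let $K_\Lambda$ be the kernel (7) with frequencies restricted to $\omega<\Lambda$. Let $D_\Lambda$ be the positive trace-class operator on $L^2(\mathbb R)$ with kernel $g(t)K_\Lambda(t,t')g(t')$. A bar will denote complex conjugation of a kernel, and $\|\cdot\|_1$ the trace norm. We shall prove

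$$F[g]=\lim_{\Lambda\to\infty}q(D_\Lambda),\qquad q(D)=\operatorname{Tr}D-\tfrac12\|D-\bar D\|_1. \tag{13}$$

First, let $W$ be *any* bounded, continuous, real symmetric kernel satisfying (7) on $I\times I$. Here $I$ is either $\mathbb R$ or, if $g$ has compact support, an open interval containing that support. Mollify $W$ and $K$ in both variables with a smooth probability density of small support, and multiply by $g(t)g(t')$. Call the resulting operators $A$ and $D$.

The operators $A+D$ and $D$ are positive, with continuous kernels and integrable diagonals. They are therefore of trace class, with traces given by the diagonal integrals. Mollifying can only decrease the spectral density, so $D\le D_\Lambda+R$, where $R\ge0$ is the part of $D$ coming from $\omega>\Lambda$. Hence $A+D_\Lambda+R\ge0$, and, since $A$ is real, $A+\bar D_\Lambda+\bar R\ge0$. The triangle inequality gives

$$\|D_\Lambda-\bar D_\Lambda\|_1\le2\operatorname{Tr}(A+D_\Lambda+R)+2\operatorname{Tr}R .$$

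That is, $\operatorname{Tr}A\ge-q(D_\Lambda)-2\operatorname{Tr}R$. As $\Lambda\to\infty$ we have $\operatorname{Tr}R\to0$. Removing the mollifier afterwards, we get

$$\int W(t,t)\,g^2dt\ \ge\ -\liminf_{\Lambda\to\infty} q(D_\Lambda). \tag{14}$$

In particular $F[g]\le\liminf q(D_\Lambda)$.

For the converse we diagonalize a finite number of modes, a method which has been used numerically in [15]. On the world-line, the four massless fields $\partial_0\phi$ and $\sqrt3\,\partial_i\phi$ are built from mutually orthogonal $s$-wave and $p$-wave modes. Each is a copy of

$$Y(t)=\frac1{2\pi}\int_0^\infty\omega^{3/2}\big(a(\omega)e^{-i\omega t}+a^*(\omega)e^{i\omega t}\big)\,d\omega .$$

Put all four independently in the same state, with $\langle Y\rangle=0$, and leave the other modes in the vacuum. By (5), $\rho=(\frac12+3\cdot\frac16)\langle:\!Y^2\!:\rangle=\langle:\!Y^2\!:\rangle$.

Choose an orthonormal basis $e_j$ of $L^2(0,\Lambda)$, with annihilation operators $a_j$, and let

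$$\varphi_j(t)=\frac1{2\pi}\int\omega^{3/2}e_j(\omega)e^{-i\omega t}d\omega .$$

If only the first $N$ modes are excited, $Y$ may be replaced in $\rho$ by $Y_N=\sum_{j\le N}(\varphi_ja_j+\bar\varphi_ja_j^*)$. Put $D^{(N)}=\sum_{j\le N}|g\varphi_j\rangle\langle g\varphi_j|$.

The $\varphi_j$ are analytic and of positive frequency, so the real and imaginary parts of the $g\varphi_j$ span a real space of dimension $2N$. For a real orthonormal basis $\eta_l$ of this space, put $Y_l=\int g\,\eta_lY_N\,dt$. Then

$$\int g^2:\!Y_N^2\!:dt=\sum_{l=1}^{2N}Y_l^2-\operatorname{Tr}D^{(N)},\qquad [Y_l,Y_{l'}]=\langle\eta_l,(D^{(N)}-\bar D^{(N)})\eta_{l'}\rangle .$$

The $Y_l$ span the same space as the $a_j,a_j^*$, so this antisymmetric matrix is non-degenerate. Choose the basis to bring it to normal form. The sum then consists of $N$ independent oscillators $x_j^2+p_j^2$ with $[x_j,p_j]=i\lambda_j$, where $\pm\lambda_j$ are the non-zero eigenvalues of $D^{(N)}-\bar D^{(N)}$ and $\lambda_j>0$. Its ground state is a squeezed vacuum, with eigenvalue $\sum\lambda_j$. Therefore

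$$F[g]\ge q(D^{(N)}). \tag{15}$$

Since $D^{(N)}\to D_\Lambda$ in trace norm, $F[g]\ge q(D_\Lambda)$ for every $\Lambda$. This proves (13). It also shows that the right side of (14) is $-F[g]$. Thus *any kernel allowed by (7) near the support of $g$ can be matched or undercut, to any accuracy, by actual states.*

We apply this to one explicit kernel. For $t,t'>0$ put $z=\log(t/t')$ and

$$K_M(t,t')=\frac{1}{4\pi^2t^2t'^2}\int_0^\infty(\nu^3+\nu)e^{-i\nu z}d\nu=\frac1{4\pi^2t^2t'^2}\Big[\frac6{(z-i0)^4}-\frac1{(z-i0)^2}\Big].$$

This is evidently of positive type. (It is suggested by the conformal vacuum of the Milne universe. The related Rindler vacuum is known to saturate Fewster's bound on uniformly accelerated world-lines [16].) Now $t-t'=2\sqrt{tt'}\sinh(z/2)$, and

$$\frac{6}{(2\sinh(z/2))^4}=\frac6{z^4}-\frac1{z^2}+\frac{11}{120}+O(z^2).$$

So $W=K_M-K$ is smooth, real and symmetric for $t,t'>0$. It satisfies (7), and $W(t,t)=-11/(480\pi^2t^4)$. Hence for $g$ compactly supported in $t>0$,

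$$F[g]\ \ge\ \frac{11}{480\pi^2}\int\frac{g^2}{t^4}\,dt. \tag{16}$$

Take $g=t^{3/2}\chi(\epsilon\log t)$, with $\chi\ge0$ a smooth bump. Then $g''=t^{-1/2}(\frac34\chi+2\epsilon\chi'+\epsilon^2\chi'')$, so the ratio of $\int g''^2$ to $\int g^2t^{-4}$ tends to $9/16$ as $\epsilon\to0$. Since $\frac{11}{480}\cdot\frac{16}9=\frac{11}{270}$, *the constant in (3) is optimal.*

We turn to $k$. By (13), (14) and scaling, $k=F[\sqrt{b_1}]$. Under Fourier transformation, multiplication by $b_1$ becomes $G/\pi$, where $G=(1-d^2/dx^2)^{-1}$. So $D_\Lambda\pm\bar D_\Lambda$ becomes $S_\pm/2\pi^2$, with $S_\pm=G^{1/2}U_\pm G^{1/2}$. Here $U_+=|x|^3$ and $U_-=x^3$ for $|x|<\Lambda$, and both vanish elsewhere. Applying the identity $\int_0^\infty y^{-2}\log(1+a^2y^2)\,dy=\pi|a|$ to each eigenvalue of $S_\pm$ gives

$$q(D_\Lambda)=\frac{\|S_+\|_1-\|S_-\|_1}{4\pi^2}=\frac1{2\pi^3}\int_0^\infty\log\left|\frac{\det(1+iyS_+)}{\det(1+iyS_-)}\right|\frac{dy}{y^2}. \tag{17}$$

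Let $f_\Lambda$ be a non-zero decaying solution of $f''=(1+iyU_+)f$ on $x\ge0$, where we allow $\Lambda=\infty$. Multiplying by $\bar f_\Lambda$ and integrating,

$$-\bar f_\Lambda f_\Lambda'(x)=\int_x^\infty\big(|f_\Lambda'|^2+|f_\Lambda|^2\big)+iy\int_x^\infty U_+|f_\Lambda|^2 .$$

The real part is positive and at least $|f_\Lambda(x)|^2$. So $f_\Lambda$ has no zeros, and with the normalization $f_\Lambda(0)=1$ we have $|f_\Lambda|\le e^{-x}$. Writing $M_\Lambda(y)=-f'_\Lambda(0)$, it follows that

$$\operatorname{Re}M_\Lambda\ge1,\qquad 0\le\operatorname{Im}M_\Lambda\le 3y/8. \tag{18}$$

Moreover $M_\infty-M_\Lambda=iy\int_\Lambda^\infty x^3f_\infty f_\Lambda\,dx$, which tends to zero.

We use the Jost–Pais formula [17]. For complex, bounded, compactly supported $U$, it states that

$$\det(1+G^{1/2}UG^{1/2})=\tfrac12(f_+f_-'-f_+'f_-),$$

where $f_\pm$ solve $f''=(1+U)f$ and equal $e^{\mp x}$ near $\pm\infty$. For $U=iyU_+$ we have $f_-(x)=f_+(-x)$, and the determinant is $f_+(0)^2M_\Lambda$. For $U=iyU_-$ we have $f_-(x)=\overline{f_+(-x)}$, and it is $|f_+(0)|^2\operatorname{Re}M_\Lambda$, with the same $f_+(0)$.

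The logarithm in (17) is thus $\log(|M_\Lambda|/\operatorname{Re}M_\Lambda)$. By (18) it lies between $0$ and $\frac12\log(1+9y^2/64)$. Dominated convergence gives the *exact Ford–Roman constant*:

$$k=\frac1{2\pi^3}\int_0^\infty\log\frac{|M(y)|}{\operatorname{Re}M(y)}\,\frac{dy}{y^2}, \tag{19}$$

where $M(y)=-f'(0)/f(0)$ and $f$ is the solution of $f''=(1+iyx^3)f$ which decays as $x\to+\infty$. As a check, integrating the majorant instead gives exactly Ford and Roman's $3/(32\pi^2)$.

For the lower bound in (4), use (15) with the single mode $e(\omega)\propto\omega^{3/2}e^{-a\omega}$, for which the same argument applies. Then $4\pi^2\varphi^2=96a^4(a+it)^{-8}$, and elementary integration gives

$$J_1=4\pi^2\!\int b_1|\varphi|^2dt=\frac{6(16a^3+29a^2+20a+5)}{a^3(1+a)^4},\qquad J_2=4\pi^2\!\int b_1\varphi^2dt=\frac{96a^4}{(1+a)^8}.$$

For one mode, $4\pi^2q=J_1-\sqrt{J_1^2-J_2^2}\ge J_2^2/2J_1$. At $a=5/2$ we have $J_1<1.245$ and $J_2>0.1665$, so $16\pi^2k>0.044$.

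Fewster, Ford and Roman [18] extrapolated a value of about $0.024$ for $16\pi^2k$ from vacuum moments, while cautioning that the moments might not determine the distribution. The true value is larger.

*The Measuring Device.* By an *isolated device* we mean a quantum system with three properties.

(i) It has a four-momentum operator $P_a^{\rm dev}$ with spectrum in the closed future cone.

(ii) It is prepared in a state $\sigma$ uncorrelated with the incoming state $\Omega$ of the field.

(iii) The probability that its final record lies in a set $B$ is $\operatorname{Tr}[(\Omega\otimes\sigma)\Pi(B)]$, where $\Pi$ is a positive-operator-valued measure commuting with simultaneous translations of field and device.

Property (iii) says that there is no outside clock. It holds whenever the interaction is described by a scattering operator conserving four-momentum and the record is a translation-invariant observable. The coupling may be of any form and strength. This is the usual setting for measurements under a conservation law [19,20].

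We test the device by mistiming the field. Let $\Omega_\tau$ be the mixture of the translates of $\Omega$ by $su^a$, with weight $b_\tau(s)\,ds$. Let $d(\tau)$ be the supremum, over $B$, of the difference between the probabilities of $B$ for $\Omega$ and for $\Omega_\tau$. With $H=u^aP_a^{\rm dev}\ge0$, we claim that

$$d(\tau)^2\le1-e^{-2\tau\langle H\rangle}. \tag{20}$$

This is a mean-energy speed limit of the kind introduced by Margolus and Levitin [21].

By (iii), translating the field has the same effect as translating the device the opposite way. So $d(\tau)$ is at most the trace distance between $\sigma$ and the mixture $\sigma_\tau$ of its translates. Adjoining an inert auxiliary system, we may take $\sigma=|\Psi\rangle\langle\Psi|$. The Cauchy–Schwarz and Jensen inequalities give

$$\langle\Psi|\sigma_\tau|\Psi\rangle=\int b_\tau(s)\,|\langle e^{isH}\rangle|^2ds\ \ge\ \Big|\int b_\tau(s)\langle e^{isH}\rangle\, ds\Big|^2=\langle e^{-\tau H}\rangle^2\ \ge\ e^{-2\tau\langle H\rangle}.$$

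The standard inequality $\frac12\|\sigma-\sigma_\tau\|_1\le(1-\langle\Psi|\sigma_\tau|\Psi\rangle)^{1/2}$ [22] now gives (20). If the experiment is repeated on fresh copies of the state with fresh devices, the overlaps multiply. Then (20) holds for the combined record, with $\langle H\rangle$ summed over the runs.

Following [4,5], the quantity to be detected is the sampled energy-momentum of the incoming field in a ball of radius $t_0$:

$$\mathcal E(\Omega)=\int_{|\mathbf x|\le t_0}d^3x\int dt\ b_{t_0}(t)\,\rho(t,\mathbf x). \tag{21}$$

Suppose $\mathcal E(\Omega)=-\Delta E<0$. By (1), which we have proved for every $u$,

$$\Delta E\le\frac{4\pi k}{3t_0}. \tag{22}$$

We say that the device *detects this value with contrast $\delta$*, where $0<\delta<1$, if $d(\tau)\ge\delta$ whenever $\mathcal E(\Omega_\tau)\ge-\Delta E/2$. In words, the device must notice when mistiming has removed half the negative energy.

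This asks much less than an accurate measurement. For example, any procedure which, on these states, estimates $\mathcal E$ with error less than $\Delta E/4$ with probability at least $2/3$ has contrast at least $1/3$. We write

$$L=-\log(1-\delta^2)\ \ge\ \delta^2 .$$

Take $u=n$, so that $\langle H\rangle=E_{\rm dev}$ is the mean energy of the device. Since $b_{t_0}*b_\tau=b_{t_0+\tau}$, inequality (1) gives

$$\mathcal E(\Omega_\tau)\ge-\frac{4\pi k\,t_0^3}{3(t_0+\tau)^4}.$$

By (22) there is a $\tau>0$ at which the right side equals $-\Delta E/2$. For this $\tau$ we have $d(\tau)\ge\delta$, so (20) gives $E_{\rm dev}\ge L/2\tau$. On the other hand,

$$\tau\,\Delta E=\frac{8\pi k}3\,\frac{t_0^3\,\tau}{(t_0+\tau)^4}\le\frac{8\pi k}{3}\cdot\frac{27}{256}=\frac{9\pi k}{32}.$$

Combining these with (12), we obtain

$$E_{\rm dev}\ \ge\ \frac{16L}{9\pi k}\,\Delta E\ \ge\ \frac{4096\pi}{9}\,L\,\Delta E\ >\ 1400\,\delta^2\Delta E. \tag{23}$$

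This is the *operational weak energy condition: an isolated device which detects a negative energy with contrast at least $1/37$ has mean energy greater than its magnitude.* For an array of devices, each detecting its own negative energy, the inequalities (23) simply add.

Some dependence on the contrast is unavoidable. Suppose we install the device only with probability $\epsilon$, leaving its vacuum otherwise. Both $E_{\rm dev}$ and $d(\tau)$ are then multiplied by $\epsilon$. So a device of arbitrarily small mean energy can retain a faint response to a given negative energy.

*Generality of the Results.* The device need not sample with a Lorentzian. With $u=n$, inequality (1) shows that the energy density in $\Omega_\tau$ is at least $-k/\tau^4$ at *every point*. So replace (21) by the average of $\rho$ over any probability measure on space-time, even one confined to a single instant. Suppose a value $-\bar\rho<0$ of this average is detected with contrast $\delta$. Taking $\tau^4=2k/\bar\rho$ in (20) gives

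$$\bar\rho\ \le\ 32k\Big(\frac{E_{\rm dev}}L\Big)^4\ \le\ \frac1{8\pi^2}\Big(\frac{E_{\rm dev}}L\Big)^4. \tag{24}$$

This holds even for purely spatial averages, which have no state-independent lower bound [23].

In particular, let $g^2$ be a sampling function of unit integral to which (3) applies. Define its time scale by $t_g^{-4}=\int g''^2dt$, and use a ball of radius $t_g$. Then $\Delta E=\frac{4\pi}3t_g^3\,\bar\rho^{3/4}\bar\rho^{1/4}$. Estimating $\bar\rho^{3/4}$ by (3) and $\bar\rho^{1/4}$ by (24), we find

$$E_{\rm dev}\ \ge\ \frac3{4\pi}\Big(\frac{270\pi^2}{11}\Big)^{3/4}(8\pi^2)^{1/4}L\,\Delta E\ >\ 43\,\delta^2\Delta E, \tag{25}$$

whatever the shape of $g$.

For $N$ scalar fields, $K$ is replaced by $NK$. The constants in (1) and (3) are multiplied by $N$, and the coefficient in (23) is divided by $N$. The Maxwell field counts as $N=2$, since its $T_{ab}n^au^b$ is again a sum of squares and its two polarizations double (6).

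Inequality (20) uses nothing about the field except translation covariance. So the first inequality in (23) holds in any theory, interacting or not, which obeys (1) with some constant $k$. I do not prove such a bound for interacting fields.

*The Dominant Energy Condition.* For general $u^a$, the sampling is along $n^a$ while the mistiming is along $u^a$. We therefore need a bound for a double average, and it must not degenerate as $u^a$ becomes null.

Let $\mu$ be the probability distribution of the point $x_0+sn+s'u$, where $s$ and $s'$ are independent with densities $b_{t_0}$ and $b_\tau$. For $p$ in the future cone,

$$\int e^{-ip\cdot x}d\mu=e^{-ip\cdot x_0}e^{-p\cdot w},\qquad w=t_0n+\tau u .$$

This is multiplicative in $p$. Hence, if $X^+$ is the annihilation part of one of the fields $X_j$, we have $\int(X^+)^2d\mu=X^+(\mu)^2$, where $X^+(\mu)=\int X^+d\mu$. The Cauchy–Schwarz inequality gives $\int\langle X^{+*}X^+\rangle\, d\mu\ge\langle X^+(\mu)^*X^+(\mu)\rangle$. Together these imply

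$$\int\langle:\!X^2\!:\rangle\, d\mu\ \ge\ \langle:\!X(\mu)^2\!:\rangle\ \ge\ -\langle0|X(\mu)^2|0\rangle .$$

This is Ford and Roman's mechanism [3], applied in two directions at once. Summing over $j$ and using (6),

$$\int\rho\,d\mu\ \ge\ -\int\frac{d^3p}{(2\pi)^3\,2\omega}\,(p\cdot n)(p\cdot u)\,e^{-2p\cdot w}. \tag{26}$$

Evaluate the integral in the rest frame of $w$. There the spatial parts of $n$ and $u$ satisfy $t_0\mathbf n+\tau\mathbf u=0$, so $\mathbf n\cdot\mathbf u\le0$ and $n^0u^0=1+\mathbf n\cdot\mathbf u\le1$. The angular average of $(p\cdot n)(p\cdot u)$ is $\omega^2n^0u^0+\frac13|\mathbf p|^2\,\mathbf n\cdot\mathbf u$, which is at most $\omega^2$. The integral is therefore at most $3/[32\pi^2(w\cdot w)^2]$. Since $w\cdot w\ge2t_0\tau$, integrating $x_0$ over the ball gives

$$\mathcal E(\Omega_\tau)\ \ge\ -\frac{t_0}{32\pi\tau^2}. \tag{27}$$

Suppose the device detects $\mathcal E(\Omega)=-\Delta E$ with contrast $\delta$. Choose $\tau^2=t_0/(16\pi\Delta E)$, so that the right side of (27) is $-\Delta E/2$. Then (20) gives $\langle H\rangle\ge L/2\tau$, while (22) gives $(\tau\Delta E)^2=t_0\Delta E/16\pi\le k/12$. Using (12) once more,

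$$u^a\langle P_a^{\rm dev}\rangle\ \ge\ \sqrt{3/k}\;L\,\Delta E\ \ge\ 16\sqrt3\,\pi L\,\Delta E\ >\ 87\,\delta^2\Delta E. \tag{28}$$

This is the *operational dominant energy condition: if a negative $u^a$-component of the field's four-momentum is detected with contrast at least $1/9$, then its sum with the same component of the device's mean four-momentum is positive.* The constant is the same for all future-pointing $u^a$, null vectors included, and for any motion of the device.

*Conclusions.* In four dimensions, the best mass-independent constant in an inequality of the Fewster–Eveson form, with $g=\sqrt b$, is $11/(270\pi^2)$. For the massless field, the best bound for each individual sampling function is (13). For the Lorentzian this reduces to (19), which is more than $24$ times smaller than Ford and Roman's constant and more than three times smaller than Fewster and Eveson's.

These bounds, with the clock inequality (20), turn the operational energy conditions proposed in [4] into theorems about all devices satisfying (i)–(iii). The coefficients in (23), (25) and (28) are not claimed to be optimal.

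The theorems concern the total four-momentum of the device and do not say where within the device it resides. That question, devices initially correlated with the field, and curved space-times are not treated here.

---

**References**

[1] H. Epstein, V. Glaser and A. Jaffe, Nuovo Cimento **36** (1965) 1016.

[2] L. H. Ford, Proc. R. Soc. Lond. **A364** (1978) 227.

[3] L. H. Ford and T. A. Roman, Phys. Rev. **D55** (1997) 2082.

[4] A. D. Helfer, *On Quantum Inequalities*, gr-qc/9612029.

[5] A. D. Helfer, Class. Quant. Grav. **15** (1998) 1169, gr-qc/9709047.

[6] H. Salecker and E. P. Wigner, Phys. Rev. **109** (1958) 571.

[7] P. C. W. Davies and A. C. Ottewill, Phys. Rev. **D65** (2002) 104014.

[8] A. Palessandro, *Quantum Inequalities from the Second Law*, arXiv:2608.11817.

[9] C. J. Fewster and S. P. Eveson, Phys. Rev. **D58** (1998) 084010.

[10] C. J. Fewster, Class. Quant. Grav. **17** (2000) 1897.

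[11] É. É. Flanagan, Phys. Rev. **D56** (1997) 4922.

[12] C. J. Fewster and S. Hollands, Rev. Math. Phys. **17** (2005) 577.

[13] C. J. Fewster and D. Lomax Ford, *Quantum Energy Inequalities with a twist: rotating frames along stationary worldlines*, arXiv:2610.14927.

[14] C. J. Fewster and J. Thompson, Class. Quant. Grav. **40** (2023) 175008.

[15] E. D. Schiappacasse, C. J. Fewster and L. H. Ford, Phys. Rev. **D97** (2018) 025013; S. P. Dawson, Ph.D. thesis, University of York (2006).

[16] C. J. Fewster and M. J. Pfenning, J. Math. Phys. **47** (2006) 082303.

[17] R. Jost and A. Pais, Phys. Rev. **82** (1951) 840; for the whole line, F. Gesztesy and K. A. Makarov, Integr. Equ. Oper. Theory **47** (2003) 457.

[18] C. J. Fewster, L. H. Ford and T. A. Roman, Phys. Rev. **D85** (2012) 125038.

[19] H. Araki and M. M. Yanase, Phys. Rev. **120** (1960) 622.

[20] M. Navascués and S. Popescu, Phys. Rev. Lett. **112** (2014) 140502.

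[21] N. Margolus and L. B. Levitin, Physica **D120** (1998) 188.

[22] C. A. Fuchs and J. van de Graaf, IEEE Trans. Inf. Theory **45** (1999) 1216.

[23] L. H. Ford, A. D. Helfer and T. A. Roman, Phys. Rev. **D66** (2002) 124012.
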